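\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A sharp bound on the integrality gap\\ in the weighted $3$-set cover problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $3$-set cover problem, the edges of a hypergraph have size at most $3$ and carry non-negative costs, and one seeks a cheapest family of edges covering all vertices. Chv\'atal's analysis of the greedy algorithm bounds the integrality gap of this problem by $11/6$. For unit costs, Berger and Holzman recently showed that the gap is $3/2$. We prove that it is $3/2$ for arbitrary costs. Equivalently, every fractional cover can be rounded to a random cover that uses each edge with probability at most $3/2$ times its fractional value. This extends a theorem of Henning and Yeo on fractional packings of covers from degree $3$ to all degrees, and gives a weighted result on stable sets of triples.
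\end{abstract}

\section{Introduction}
Let $H=(V,E)$ be a finite hypergraph whose edges are non-empty and have union $V$. Repeated edges are allowed. The largest size of an edge is the \emph{rank} of $H$. An \emph{edge cover} is a family of edges with union $V$, and a \emph{fractional edge cover} is a function $f:E\to\mathbb{R}_+$ with $\sum_{e\ni v}f(e)\ge 1$ for all $v\in V$. Given costs $c:E\to\mathbb{R}_+$, let $\rho_c(H)$ be the least total cost of an edge cover, and let $\rho^*_c(H)$ be the least value of $\sum_e c(e)f(e)$ over fractional edge covers. Computing $\rho_c(H)$ in rank $k$ is the \emph{weighted $k$-set cover problem}. The supremum of $\rho_c/\rho_c^*$ over its instances is its \emph{integrality gap}.

The classical bound on this gap is $\sum_{i=1}^k 1/i$, due to Lov\'asz~\cite{Lo1} for unit costs and to Chv\'atal~\cite{Ch} in general. For $k=3$ it equals $11/6$. For unit costs, Fujito and Okumura~\cite{FO} lowered it to $5/3$, and Berger and Holzman found the exact value.

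\begin{theorem}[\cite{BH}]\label{thm:BH}
If $H$ has rank at most $3$ and $c\equiv1$, then $\rho_c(H)\le\frac32\rho_c^*(H)$.
\end{theorem}

Less is known for general costs. The algorithms of Hassin and Levin~\cite{HL} and of Gupta, Lee and Li~\cite{GLL} have approximation ratios slightly below the harmonic sum. We are not aware of an earlier bound on the weighted gap in rank $3$ that reaches even $5/3$. Our main result removes the assumption on the costs from Theorem~\ref{thm:BH}.

\begin{theorem}\label{thm:main}
If $H$ has rank at most $3$, then for every $c:E\to\mathbb{R}_+$,
\[ \rho_c(H)\le\tfrac32\,\rho_c^*(H).\]
\end{theorem}

Because the costs are arbitrary, the bound can be met edge by edge.

\begin{corollary}\label{cor:random}
Let $f$ be a fractional edge cover of a hypergraph of rank at most $3$. There is a random edge cover that contains each edge $e$ with probability at most $\frac32f(e)$.
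\end{corollary}

To see this, consider the vectors in $\mathbb{R}^E$ that dominate a convex combination of incidence vectors of edge covers. They form a closed, convex, upward closed set. If $\frac32f$ were outside it, a non-negative vector $c$ would separate the two, contrary to Theorem~\ref{thm:main}.

\begin{example}[$K_4^{(3)}$, see~\cite{BH}]\label{ex:K4}
Take all four triples on four vertices, with unit costs. Then $\rho_c=2$ and $\rho_c^*=4/3$. So the integrality gap of weighted $3$-set cover is exactly $3/2$.
\end{example}

From~\cite{BH} we take the idea of covering $V$ mostly by pairs contained in edges, while using a whole triple to correct the parity of a factor-critical set. We do not use Theorem~\ref{thm:BH} itself. The new ingredient is a system of vertex prices, obtained as a fixed point of the dual of a weighted matching problem. Under these prices, each blossom of the dual solution either can be covered within its total price, or contains enough surplus to pay for its dual variable. The argument does not give a polynomial-time algorithm.

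Section~2 prepares the tools from matching theory, Section~3 proves Theorem~\ref{thm:main}, and Section~4 contains two applications.

\section{Preliminaries}
In this section $G$ is a loopless multigraph on $V$. An edge \emph{crosses} a set if exactly one of its ends is in the set. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. By a theorem of Lov\'asz~\cite{Lo2}, these are the graphs that can be built from one vertex by successively attaching paths or cycles of odd length, called \emph{ears}. Consequently, a factor-critical graph with more than one vertex has an odd cycle whose contraction leaves it factor-critical (see~\cite[Lemma~2.2]{BH}).

Let $\mathcal B$ be a laminar family of odd subsets of $V$ of size at least $3$, called \emph{blossoms}. The \emph{children} of a blossom $B$ are the maximal sets among the blossoms and singletons properly contained in $B$. The \emph{top nodes} are the maximal sets among all blossoms and singletons. We call $\mathcal B$ a \emph{blossom system} if the children of every blossom are arranged in an odd cycle, with a specified edge of $G$, a \emph{cycle edge}, joining each two consecutive children.

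For $t\in B$, define a perfect matching $N(B,t)$ of $B-t$ recursively. Pair off the children not containing $t$ by cycle edges, and continue inside each child, omitting its one vertex that is $t$ or is already covered. Every blossom $D\subseteq B$ then has exactly one vertex $b(D)$, its \emph{base}, that is not matched inside $D$. Inside $D$ the matching is $N(D,b(D))$.

\subsection{Optimal duals of matching problems}
Consider real variables $p(v)$ for $v\in V$, and variables $\zeta_B\ge0$ for all odd $B\subseteq V$ with $|B|\ge3$. For $X\subseteq V$, $v\in V$ and an edge $g$, write
\[ p(X)=\sum_{v\in X}p(v),\qquad Z(v)=\sum_{B\ni v}\zeta_B,\qquad \ell(g)=p(g)+\sum_{B:\ g\text{ crosses }B}\zeta_B.\]
Given non-negative functions $\gamma$ on the edges and $\lambda$ on the vertices, consider the linear program
\begin{equation}\label{eq:LP}
\max\Big\{p(V)+\sum_B\zeta_B:\ \ell(g)\le\gamma(g)\ \ \forall g,\quad p(v)+Z(v)\le\lambda(v)\ \ \forall v\Big\}.
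\end{equation}
Substitute $z_B=2\zeta_B$ and $y_v=\lambda(v)-p(v)-Z(v)$. Then \eqref{eq:LP} amounts to minimizing $\sum_v y_v+\sum_B\frac{|B|-1}2z_B$ over $y,z\ge0$, subject to
\[ y_u+y_v+\sum_{B\supseteq g}z_B\ge\lambda(u)+\lambda(v)-\gamma(g)\qquad\text{for every edge }g=uv.\]
By Edmonds' theorem~\cite{Ed}, this minimum is the maximum weight of a matching, with the right-hand sides as weights. In particular it is at most $\lambda(V)$, so every optimal solution has $\sum_B\zeta_B\le\lambda(V)$ and $|p(v)|\le2\lambda(V)$.

Put $\psi(s)=(s-1)-\frac{(s-1)^2}{2|V|^2}$. On $[1,|V|]$ this function is increasing and strictly concave, with $\psi(1)=0$ and $s-2<\psi(s)\le s-1$. Let $\mathrm{Opt}(\gamma,\lambda)$ be the set of optimal solutions of \eqref{eq:LP} that minimize $\Psi=\sum_B\psi(|B|)z_B$. It is a non-empty polytope. The standard uncrossing technique (see~\cite{CM}) shows that \emph{all} its points are well structured.

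\begin{lemma}\label{lem:dual}
For every $(p,\zeta)\in\mathrm{Opt}(\gamma,\lambda)$ there are a blossom system containing the support of $\zeta$, and a set $M$ of edges joining distinct top nodes, such that:
\begin{itemize}
\item[(a)] $\ell(g)=\gamma(g)$ for all cycle edges and all edges of $M$.
\item[(b)] Each top node meets at most one edge of $M$. If it meets none, it has a vertex $v$ with $p(v)+Z(v)=\lambda(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
We work with $(y,z)$. Below, $\varepsilon>0$ is small, and changes to $z$ on singletons are ignored.

Suppose that $B,B'$ in the support of $z$ intersect and neither contains the other. Subtract $\varepsilon$ from $z_B$ and $z_{B'}$. If $|B\cap B'|$ is odd, add $\varepsilon$ to $z_{B\cap B'}$ and $z_{B\cup B'}$. If it is even, add $\varepsilon$ to $z_{B\setminus B'}$, to $z_{B'\setminus B}$, and to $y_v$ for all $v\in B\cap B'$. Feasibility and the objective value are preserved, while $\Psi$ drops. So the support is laminar.

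Take a matching of maximum weight. By complementary slackness, its edges have $\ell=\gamma$, the vertices it misses have $y_v=0$, and each $B$ in the support contains $(|B|-1)/2$ of its edges. Let $M$ consist of its edges between top nodes. Then (b) holds.

For $B$ in the support, let $G_B$ be the graph on the children of $B$ formed by the edges with $\ell=\gamma$. It has a matching that misses just one node. Suppose it is not factor-critical. The Gallai--Edmonds theorem~\cite[Theorem~3.2.1]{LP} then gives a set $T$ of nodes such that $G_B-T$ has exactly $|T|+1$ odd components, and these do not exhaust $G_B$. Let $D_0,\dots,D_{|T|}\subseteq B$ be the corresponding vertex sets. Make the following changes:
\begin{itemize}
\item subtract $\varepsilon$ from $z_B$ and from $z_X$ for each $X\in T$;
\item add $\varepsilon$ to each $z_{D_i}$;
\item add $\varepsilon$ to $y_v$ for $v\in\bigcup T$, and $\varepsilon/2$ to $y_v$ for $v$ in the even components.
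\end{itemize}
Again feasibility and the objective value are preserved. But $\Psi$ drops, since $\sum_i\psi(|D_i|)\le\sum_i(|D_i|-1)\le|B|-3<\psi(|B|)$.

Hence every $G_B$ is factor-critical. Contract odd cycles in it one at a time, keeping it factor-critical, and add the corresponding subsets of $B$ to the family. This produces the blossom system.
\end{proof}

\subsection{Ear decompositions that respect the blossoms}
The vertices of a graph obtained by contracting blossoms will be called \emph{nodes}.

\begin{lemma}\label{lem:ear}
Let $A$ be a blossom of a blossom system, let $\alpha\in A$, and put $N=N(A,\alpha)$. There are a path $P$ in $A$, and a graph $J\supseteq P$ formed by some of the cycle edges after contracting the maximal blossoms in $A$ disjoint from $P$, such that:
\begin{itemize}
\item[(a)] $N$ contains a perfect matching $N_P$ of $P$, all vertices of $P$ have degree $2$ in $J$, and $J-V(P)$ is factor-critical.
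\item[(b)] Each blossom $D\subsetneq A$ that meets $P$ either contains $V(P)$ or is the vertex set of a subpath of $P$. Exactly two edges of $J$ cross $D$, and one of them is in $N$.
\item[(c)] $J$ is factor-critical, and remains so after contracting any disjoint blossoms as in (b).
\end{itemize}
\end{lemma}
\begin{proof}
Label the children of each blossom $B\subseteq A$ cyclically as $B_0,\dots,B_{2k}$, with $b(B)\in B_0$. An \emph{arc} of $B$ is a union $B_i\cup\dots\cup B_j$ with $1\le i<j\le2k$, $i$ odd and $j$ even.

For $t\in B$ we define recursively an $N$-alternating path $R(B,t)$ of even length from $b(B)$ to $t$; for a singleton it is trivial. Go from $B_0$ to the child containing $t$, along the side of the cycle with an even number of cycle edges. Traverse each visited child $B'$ along a path $R(B',\cdot)$, forwards or backwards. Note that the children missed by $R(B,t)$, if any, form an arc.

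In the same way, define the \emph{ear} of an arc $B_i\cup\dots\cup B_j$. It starts with the cycle edge from $B_{i-1}$, traverses $B_i,\dots,B_j$, and ends with the cycle edge to $B_{j+1}$, where $B_{2k+1}=B_0$. It has odd length, and $N$ matches its inner vertices along it. If it meets a blossom $D$ contained in the arc, it does so in a single subpath of the form $R(D,\cdot)$.

Start with the arc $X_1$ consisting of all children of $A$ but the one containing $\alpha$. Given $X_i$, let $E_i$ be its ear. If $E_i$ misses a vertex of $X_i$, choose a maximal blossom $B^i\subseteq X_i$ that is met by $E_i$ and has a child missed by $E_i$. Let $X_{i+1}$ be the arc formed by the missed children. The process ends with an ear $E_q$ that visits all of $X_q$. Let $P$ be the interior of $E_q$, and let $J$ be the union of $E_1,\dots,E_q$ after the contraction in the statement.

For $i<q$, a node in $X_i\setminus X_{i+1}$ is one of the children making up $X_i$, or a child of a blossom $B$ with $B^i\subseteq B\subseteq X_i$. By the choice of $B^i$, it is met by $E_i$. Thus $E_1,\dots,E_q$ is an odd ear decomposition of $J$, starting from the child containing $\alpha$. This gives (a).

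Let $D$ be as in (b), and let $i$ be the largest index with $D\subseteq X_i$. If $i=q$, then $D$ is a subpath of $P$. Otherwise $D\supseteq B^i$, so $D$ contains all later ears. In both cases $D$ avoids the earlier ears, and meets $E_i$ in an interior subpath of even length. This proves (b). It also shows that contracting such blossoms leaves an odd ear decomposition, which proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $H$ is $3$-uniform. Indeed, add three new vertices forming an edge of cost $0$, and use them to fill up the short edges. Neither $\rho_c$ nor $\rho_c^*$ changes.

A \emph{part} is a non-empty subset $Q$ of an edge $e$, together with the choice of $e$. A part of size $2$ is a \emph{pair}. The remaining vertex of $e$ is its \emph{target}, and the pair \emph{points} to it. From now on, $G$ is the multigraph of all pairs. Given prices $p:V\to\mathbb{R}$, the \emph{surplus} of a part is $s(Q)=p(Q)-c(e)$, and the surplus of a family of parts is the sum of their surpluses. Let $\sigma(X)$ be the largest surplus of a partition of $X$ into parts. Our goal is to find non-negative prices with $p(e)\le\frac32c(e)$ for all $e$, and $\sigma(V)\ge0$.

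Given $\zeta$ as in Section~2, put
\[ W_e(v)=\sum\{\zeta_B:\ B\cap e=e-v\},\qquad \eta_e(v)=p(v)+3W_e(v)\qquad(v\in e).\]
The pair $e-z$ is \emph{tight} if $p(e)=\frac32c(e)$ and $z$ minimizes $\eta_e$ on $e$. The theorem follows from two propositions.

\begin{proposition}\label{pro:prices}
There are prices $p$, a blossom system, and weights $\zeta\ge0$ supported on its blossoms, such that:
\begin{itemize}
\item[(a)] $p(e)\le\frac32c(e)$ and $Z(v)\le p(v)\le c(e)-Z(v)$ whenever $v\in e\in E$.
\item[(b)] All cycle edges are tight pairs.
\item[(c)] If $\zeta_B>0$, then $\sigma(B)\le0$.
\item[(d)] Some set $M$ of tight pairs forms a matching of the top nodes. Each top node missed by $M$ contains a vertex $v$ with $p(v)+Z(v)=c(e)$ for some $e\ni v$, or contains a blossom $B$ with $\sigma(B)\ge0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pro:collect}
Assume (a), (b) and (c) above. For every blossom $S$ and every $w\in S$,
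\[ \sigma(S-w)\ge Z_S(w):=\sum_{B:\ w\in B\subseteq S}\zeta_B.\]
\end{proposition}

We first explain how surpluses will be estimated. Let $g=ab$ be a tight pair with edge $e$ and target $z$. Then $s(g)=\frac13(p(a)+p(b)-2p(z))$. With $\delta(g,b)=W_e(z)-W_e(b)$, tightness gives
\begin{align}
\tfrac13(p(b)-p(z))&\ge\delta(g,b),\label{eq:height}\\
s(g)&\ge\delta(g,a)+\delta(g,b),\label{eq:plain}\\
s(g)&\ge\tfrac13(p(a)-p(b))+2\delta(g,b).\label{eq:tele}
\end{align}
We call \eqref{eq:tele} the estimate \emph{from $a$ to $b$}. Its price terms telescope along a path.

When adding such estimates, we follow the coefficient of each $\zeta_B$ separately. Positive contributions to it are \emph{credits} of $B$, and negative ones are \emph{debits}. Call $g$ \emph{outward} for $B$ if $g\subseteq B$ and $z\notin B$. The contributions are as follows.
\begin{itemize}
\item An outward pair gives credit $2$, in both \eqref{eq:plain} and \eqref{eq:tele}.
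\item A pair gives a debit only if it crosses $B$ and points into $B$. In \eqref{eq:plain} this debit is $1$. In \eqref{eq:tele} it is $2$ if the step from $a$ to $b$ leaves $B$, and $0$ if the step enters $B$.
\end{itemize}
Unless stated otherwise, tight pairs are estimated by \eqref{eq:plain}.

We describe partitions by listing only some of their parts. Suppose that a blossom $C$ has one vertex $t$ that is covered by a listed part or is to be left out, and that no listed part meets $C-t$. To \emph{seal} $C$ is to add an optimal partition of $C-t$. If Proposition~\ref{pro:collect} holds for $C$, this adds surplus at least $Z_C(t)$. That cancels the debits which a tight pair covering $t$ gives to blossoms contained in $C$, so these blossoms can be ignored.

\subsection{Proof of Theorem~\ref{thm:main} from the two propositions}
Suppose that $uv\in M$ joins top nodes $X\ni u$ and $Y\ni v$. By \eqref{eq:plain} we have $s(uv)\ge-Z(u)-Z(v)$, so Proposition~\ref{pro:collect} gives $\sigma(X\cup Y)\ge0$.

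Let $X$ be a top node missed by $M$. In the first alternative of (d), the part $\{v\}\subseteq e$ has surplus $-Z(v)$, and again $\sigma(X)\ge0$. In the second, choose $v\in B$. No pair of $N(X,v)$ crosses a blossom containing $B$. Use an optimal partition of $B$, seal the maximal blossoms in $X$ disjoint from $B$, and use $N(X,v)$ elsewhere. This shows that $\sigma(X)\ge\sigma(B)\ge0$.

Hence $\sigma(V)\ge0$, and the edges of the corresponding parts form a cover of cost at most $p(V)$. Since $p\ge0$ by (a), every fractional edge cover $f$ satisfies
\[ \rho_c(H)\le p(V)\le\sum_ef(e)p(e)\le\tfrac32\sum_ec(e)f(e).\]
This proves the theorem.

\subsection{Proof of Proposition~\ref{pro:prices}}
Let $\mu(v)=\min_{e\ni v}c(e)$, and fix $\varepsilon>0$. To each $(p,\zeta)$ with $\zeta\ge0$ we assign right-hand sides for \eqref{eq:LP}:
\begin{align*}
\gamma(e-z)&=\max\big\{c(e),\ \ell(e-z)+3c(e)-2p(e)+\eta_e(z)-\min\eta_e\big\},\\
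\lambda(v)&=\max\big\{0,\ \min\{\mu(v),\ p(v)+Z(v)+\varepsilon-\tau(v)\}\big\},
\end{align*}
where $\tau(v)=\sum_{B\ni v}\zeta_B\max\{\sigma(B),0\}$. These depend continuously on $(p,\zeta)$. As $0\le\lambda\le\mu$, all the polytopes $\mathrm{Opt}(\gamma,\lambda)$ lie in one compact box, independent of $\varepsilon$.

The value of a linear program is a continuous function of its right-hand side, on the set where it is finite. Applying this to \eqref{eq:LP}, and then to the minimization of $\Psi$, shows that $(p,\zeta)\mapsto\mathrm{Opt}(\gamma,\lambda)$ has a closed graph. Its values are non-empty and convex, so by Kakutani's theorem~\cite{Ka} it has a fixed point $(p,\zeta)$. Apply Lemma~\ref{lem:dual} to this point.

\smallskip
\emph{Property (a).} Let $e=abz$, where $z$ minimizes $\eta_e$. The constraint $\ell(ab)\le\gamma(ab)$ says that $2p(e)\le3c(e)$ or $\ell(ab)\le c(e)$. In the latter case, $2\eta_e(z)\le\eta_e(a)+\eta_e(b)$ gives
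\[ 2p(e)\le3\big(p(a)+p(b)+W_e(a)+W_e(b)\big)\le3\ell(ab)\le3c(e)\]
as well. Also, $p(v)+Z(v)\le\lambda(v)\le\mu(v)$ for all $v$.

To see that $p(v)\ge Z(v)$, suppose that $v$ lies in a blossom or is covered by $M$. Let $uv$ be a cycle edge of the smallest blossom containing $v$, or the pair of $M$ at $v$ if there is no such blossom. Every blossom containing $v$ contains $u$, so
\[ p(u)+p(v)+Z(u)-Z(v)=\ell(uv)=\gamma(uv)\ge\mu(u)\ge p(u)+Z(u).\]
Any other vertex has $p(v)=\lambda(v)\ge0=Z(v)$.

\smallskip
\emph{Tightness.} If $\ell(e-z)=\gamma(e-z)$, then the non-negative numbers $3c(e)-2p(e)$ and $\eta_e(z)-\min\eta_e$ both vanish. So all cycle edges and all pairs of $M$ are tight.

\smallskip
\emph{Property (d).} A top node missed by $M$ has a vertex with $p(v)+Z(v)=\lambda(v)$. Then $\lambda(v)=\mu(v)$ or $\tau(v)\ge\varepsilon$. In the latter case $v$ lies in a blossom $B$ with $\sigma(B)>0$.

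\smallskip
\emph{Property (c).} If $\zeta_B>0$ and $v\in B$, then $\lambda(v)\ge p(v)+Z(v)>0$, which forces $\tau(v)\le\varepsilon$. Thus $\zeta_B\sigma(B)\le\varepsilon$ for all $B$. Now let $\varepsilon\to0$ along a sequence for which the blossom system and $M$ are constant and $(p,\zeta)$ converges. Properties (a), (b) and (d) are closed conditions, so they hold in the limit, and so does (c). \qed

\subsection{Proof of Proposition~\ref{pro:collect}: a minimal counterexample}
Suppose that $\sigma(S-w)<Z_S(w)$, with $S$ minimal. Then all blossoms properly contained in $S$ may be sealed. Blossoms not contained in $S$ receive no debits below, and we disregard them.

Put $N=N(S,w)$. Call a blossom \emph{good} if some pair of $N$ is outward for it, and fix one such pair as its \emph{witness}. Call it \emph{bad} otherwise.

Let $\mathcal F$ be a family of blossoms that contains $S$ and is closed under passing to larger blossoms. Seal the maximal blossoms that are not in $\mathcal F$ and contain no witness of a member of $\mathcal F$, and use $N$ elsewhere. This partitions $S-w$. Estimate its surplus minus $Z_S(w)$. Each blossom not contained in a sealed one has debit at most $1$, coming from the pair of $N$ that crosses it or from $Z_S(w)$. If such a blossom is not in $\mathcal F$, it contains the witness of a larger blossom, which gives it credit $2$. Therefore
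\begin{equation}\label{eq:N1}
\sum_{B\in\mathcal F\text{ bad}}\zeta_B>\sum_{B\in\mathcal F\text{ good}}\zeta_B.
\end{equation}
For $\mathcal F=\{S\}$ this says that $S$ is bad and $\zeta_S>0$. By (c),
\begin{equation}\label{eq:neg}
\sigma(S)\le0.
\end{equation}

We next define bad blossoms $S=A_0\supsetneq A_1\supsetneq\dots\supsetneq A_m$. Given $A_i$, let $P_i$ and $J_i$ be supplied by Lemma~\ref{lem:ear} for the matching $N$ inside $A_i$. If some bad blossom properly contained in $A_i$ meets $P_i$, let $A_{i+1}$ be a maximal one. Otherwise stop.

Write $A=A_m$ and $P=P_m$. We picture $P$ from left to right, and write $P[a,b]$ for its subpath between $a$ and $b$. Let $\mathcal C$ be the family of blossoms containing $V(P)$. The other blossoms meeting $P$ are subpaths of $P$. We call them \emph{intervals}, and denote their family by $\mathcal I$. By construction, the only bad members of $\mathcal C\cup\mathcal I$ are $A_0,\dots,A_m$. We shall use \eqref{eq:N1} with $\mathcal F=\mathcal C\cup\mathcal I$.

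\medskip
\noindent\textbf{The standard partition.}
Let $h$ be an edge of $P$ whose target $z$ lies in $S$. We build a partition of $S-z$. For $i<m$, obtain $J_i'$ from $J_i$ by contracting $A_{i+1}$ and the maximal blossoms in $A_i$ disjoint from it. This graph is factor-critical.

Put $t_0=z$. For $i=0,\dots,m-1$, choose a matching of $J_i'$ that misses only the node containing $t_i$. If $t_i\in A_{i+1}$, put $t_{i+1}=t_i$. Otherwise let $t_{i+1}$ be the vertex of $A_{i+1}$ covered by this matching.

Write $t=t_m$. Let $C$ be the largest blossom that contains $t$ and is disjoint from $h$, or $\{t\}$ if there is none. Choose a matching of $J_m/C$ that misses only $C$. If $C$ is disjoint from $P$, choose it to contain $N_P$. Let $L$ be the union of the $m+1$ matchings. Together with $L$, we seal all the contracted blossoms other than the $A_i$.

Since the vertices of $P$ have degree $2$ in $J_m$, the edges of $L$ alternate along $P$ on each side of $C$. We also have:
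\begin{itemize}
\item[(L1)] A bad blossom in $\mathcal C$ is crossed by no pair of $L$ if it contains $z$, and by one pair otherwise.
\item[(L2)] A good blossom $B\in\mathcal C\cup\mathcal I$ is crossed by at most three pairs of $L$. It is crossed by at most two if $z\in B$. If $z\in A\setminus B$ and $B\not\subseteq C$, it is crossed by exactly one.
\end{itemize}
To check (L2), let $A_i$ be the smallest of $A_0,\dots,A_m$ containing $B$. Apart from two edges of $J_i$, only the pair of $L$ crossing $A_i$ can cross $B$, and this pair exists only if $z\notin A_i$. The last assertion follows because $|B|$ is odd.

\begin{claim}\label{cl:odd}
Let $h$ be an edge of $P$ with target $z\in A$. Then $h\notin L$. If $z\in V(P)$, and $C'$ is either $\{z\}$ or an interval containing $z$ and disjoint from $h$, then an odd number of vertices of $P$ lie strictly between $h$ and $C'$.
\end{claim}
\begin{proof}
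If $h\in L$, add $z$ to $h$. This gives a partition of $S$ and raises the surplus by $p(z)\ge Z(z)$. By (L1) and (L2), the coefficient of a member of $\mathcal C\cup\mathcal I$ is at least $1$ if it is bad, and at least $-1$ if it is good. So \eqref{eq:N1} gives $\sigma(S)>0$, contradicting \eqref{eq:neg}.

The construction and this argument work equally well with $C'$ in place of $C$. An even number of vertices between $h$ and $C'$ would then force $h\in L$.
\end{proof}

Every pair of $N_P$ points into $A$, since $A$ is bad. Its target must lie on $P$, for otherwise $L\supseteq N_P$, contrary to Claim~\ref{cl:odd}. So the witnesses of the members of $\mathcal C$ are disjoint from $P$. In the partition that gave \eqref{eq:N1} we may now replace $N_P$ by any partition $\mathcal R$ of $V(P)$. The same estimate gives
\begin{equation}\label{eq:N2}
s(\mathcal R)<\theta:=\sum_{B\in\mathcal C\text{ bad}}\zeta_B-\sum_{B\in\mathcal C\text{ good}}\zeta_B.
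\end{equation}

Call three consecutive edges $g=ux$, $h=xx'$, $g'=x'u'$ of $P$ a \emph{facing triple} if $g$ points to a vertex $y$ of $P$ on its right, and $g'$ points to a vertex $y'$ of $P$ on its left. The order along $P$ is
\[ y',\ \dots,\ u,\ x,\ x',\ u',\ \dots,\ y,\]
where $y'=u$ and $y=u'$ are allowed. By Claim~\ref{cl:odd}, $P[u,y]$ has odd length. Suppose that a matching contains every second edge of $P[u,y]$, starting with $g$. To \emph{switch at $g$} is to replace these edges by the other edges of $P[u,y]$ and the \emph{chord} $uy$, which is a part of the same edge of $H$ as $g$. The new matching contains $h$. The chord need not be tight.

\begin{claim}\label{cl:facing}
In a facing triple, the target $z$ of $h$ is not in $A$.
\end{claim}
\begin{proof}
Suppose $z\in A$, and take the standard partition. As $h\notin L$, we have $g,g'\in L$. By symmetry we may assume that $C$ does not lie on $P$ to the right of $h$. Switch at $g$, and add $z$ to $h$. Let $e_g,e_h$ be the edges of $H$ to which $g,h$ belong. By tightness and (a), the triple and the chord have total surplus
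\[ \tfrac12c(e_h)+\big(\tfrac12c(e_g)-p(x)\big)\ge Z(x).\]
This gives credit $1$ to each blossom containing $x$. The remaining pairs give such a blossom no debit if it is bad, and debit at most $2$ if it is good.

Let $D\not\subseteq C$ be an interval with $x\notin D$. We show that its debit is at most $1$. If $x'\in D$, one of its two crossing edges is $h$, which is already accounted for. Otherwise $z\notin D$ by the maximality of $C$, so $L$ crosses $D$ once. If $u\in D$ or $y\in D$, the switch removes this crossing pair; for $y$ this uses Claim~\ref{cl:odd}. In the remaining cases the switch preserves the number of crossing pairs.

So bad members of $\mathcal C\cup\mathcal I$ have coefficient at least $1$, and good ones at least $-1$. Again \eqref{eq:N1} contradicts \eqref{eq:neg}.
\end{proof}

\begin{claim}\label{cl:both}
Every interval $D$ has an outward pair that is an edge of $P$ and is not in $N$.
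\end{claim}
\begin{proof}
Otherwise all the edges of $P$ inside $D$ that are not in $N$ point into $D$. By Claim~\ref{cl:odd}, the first of them points to the right and the last to the left. So two successive ones are the outer edges of a facing triple. Its middle edge is in $N$ and therefore points into $A$, contrary to Claim~\ref{cl:facing}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:collect}: the contradiction}
The first pair of $N_P$ points to the right and the last one to the left. So there is a facing triple $g,h,g'$ with $g,g'\in N$. Fix it, with the notation above, and let $z\notin A$ be the target of $h$. A blossom containing $z$ and a vertex of $A$ contains $A$. Hence $h$ gives no debits, and
\[ \delta(h,x)=\delta(h,x')=W:=\sum\{\zeta_B:\ h\subseteq B,\ z\notin B\}.\]

Let $N'_P$ be obtained from $N_P$ by switching at $g$. In $s(N_P)+s(N_P')$, the chord and each edge of $P[u,y]$ occur once, and the other pairs of $N_P$ occur twice. By tightness of $g$ and \eqref{eq:height},
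\[ s(g)+s(uy)=\tfrac23(p(u)-p(y))+\tfrac13(p(y)-p(x))\ge2\delta(g,u)+\tfrac13(p(y)-p(x)).\]
Estimate the edges of $P[x,y]$ by \eqref{eq:tele}, from left to right. The prices cancel, and we obtain $s(N_P)+s(N_P')\ge K$, where
\[ K=2\delta(g,u)+2\sum_{ab\in P[x,y]}\delta(ab,b)+2\sum_{ab\in N_P\setminus P[u,y]}\big(\delta(ab,a)+\delta(ab,b)\big)\]
and $b$ denotes the right end of $ab$.

\begin{claim}\label{cl:K}
Every blossom has a non-negative coefficient in $K$. For $B\in\mathcal C$ with $z\notin B$, the coefficient is at least $2$.
\end{claim}
\begin{proof}
Members of $\mathcal C$ have no debits, and $h$ is outward for those not containing $z$.

An interval $D$ has credit at least $2$ from its witness, and debit at most $2$ from each of its two crossing edges. The crossing edge not in $N$ gives a debit only if it is the right one and lies on $P[x',y]$. If the left one gives a debit too, it must be $g$ or lie to the left of $g$. But then $h\subseteq D$, which gives a further credit $2$.
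\end{proof}

If $z\notin S$, then $s(N_P)+s(N_P')\ge2\sum_{B\in\mathcal C}\zeta_B\ge2\theta$, contradicting \eqref{eq:N2}. So $z\in S$, and we take the standard partition for $h$, with its $L$, $t$ and $C$. The vertex $t\in A$ is covered by a pair of $L$ that crosses $A$, which we call the \emph{entry pair}. We shall find a partition $\mathcal Q$ of $S$ with
\begin{equation}\label{eq:goal}
s(\mathcal Q)+s(N_P)\ge\theta.
\end{equation}
This contradicts \eqref{eq:neg} and \eqref{eq:N2}. To prove \eqref{eq:goal}, it suffices to obtain coefficients at least $1$ for bad members of $\mathcal C$, at least $-1$ for good members of $\mathcal C$, and at least $0$ for intervals. Each interval has credit $2$ from its witness in $N_P$.

In Cases I and II, $\mathcal Q$ arises from the standard partition by adding $z$ to $h$, possibly after a switch. A member of $\mathcal C$ then has credit $1$ from $p(z)\ge Z(z)$ if it contains $z$, and credit $2$ from $h$ otherwise. By (L1) and (L2) its coefficient is as required. So in these two cases only the intervals need to be checked.

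\medskip
\noindent\underline{Case I}. $t\notin h$ and $h\notin L$.

By symmetry, assume that $C$ does not lie on $P$ to the right of $h$. Switch $L$ at $g$ and add $z$ to $h$. Estimate $g$, the chord and $P[x,y]$ as we did for $K$.

If $C$ is disjoint from $P$, all intervals have the same coefficients as in $K$. Otherwise $L$ agrees with $N_P$ to the right of $C$, and the intervals there have the same coefficients as in $K$. To the left of $C$, no edge lies in both $N_P$ and $\mathcal Q$. So an interval to the left of $C$ or contained in $C$ has debit at most $2$, which its witness covers.

An interval $D\supsetneq C$ contains $x$, by the maximality of $C$. Its left crossing edge and the entry pair give debit at most $1$ each. If its right crossing edge is $h$, there is no other debit. If not, that edge gives debit at most $2$, and $h\subseteq D$ gives a further credit $2$.

\medskip
\noindent\underline{Case II}. $t\notin h$ and $h\in L$.

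Now $C$ lies on $P$, and by symmetry we assume that it is to the right of $h$. Add $z$ to $h$. Each edge of $P$ to the left of $C$, including the one that enters $C$, occurs in exactly one of $N_P$ and $L$. Estimate the edges of $P[y',x']$ by \eqref{eq:tele}, from right to left. The price terms add up to
\[ \tfrac13(p(x')-p(y'))\ge\delta(g',x'),\]
by \eqref{eq:height}. A blossom containing $u'$ and $y'$ contains $x'$, so this term gives no debits. It gives an extra credit $1$ to every interval for which $g'$ is outward.

Let $D$ be an interval with $x'\notin D$. Then $D$ is contained in $C$ or disjoint from it. If its left crossing edge lies on $P[y',x']$, so does its right one, and the latter gives no debit. Otherwise its crossing edges occur at most twice in total, with debit at most $1$ each time. Either way the witness covers the debit.

Now let $x'\in D$. If $u'\notin D$, then $h\subseteq D$ and $t\notin D$, so the credit is at least $4$ and the debit at most $3$. If $u'\in D$, the right crossing edge and the entry pair give debit at most $3$ together. The remaining contributions cover this:
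\[
\begin{array}{l|c|c}
 & \text{credit at least} & \text{debit of left crossing edge at most}\\ \hline
x\notin D & 2+1 & 0\\
x\in D,\ y'\notin D & 2+2+1 & 2\\
y'\in D & 2+2 & 1
\end{array}
\]
Here the credits $2$ come from the witness and from $h$, and the credit $1$ is the extra one.

\medskip
\noindent\underline{Case III}. $t\in h$, say $t=x'$.

Let $r$ be the largest index with $t_r\ne t_{r-1}$. Then $z\notin A_r$, and the entry pair is one of the two edges of $J'_{r-1}$ at the node $A_r$. It is not in $N$, because $N$ matches $x'$ on $P$. So the other edge is the pair of $N$ that crosses $A_r$. Take a matching of $J'_{r-1}$ that misses only the outer node of one of these two edges. It must contain the other edge. Adding the first, we cover the node $A_r$ twice and every other node once.

For each $i<r-1$, take a matching of $J_i'$ that misses only $A_{i+1}$. Seal the contracted blossoms disjoint from $A_r$. Inside $A_r$, seal the maximal blossoms disjoint from $P$, and use $N$ elsewhere, except on $P[u,y]$. There use the triple $g\cup\{y\}$ and the edges of $P[x',y]$ not in $N$. Since $x'$ is covered by the entry pair, this defines a partition $\mathcal Q$ of $S$.

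By tightness of $g$,
\[ s(g)+s(g\cup\{y\})=\tfrac23(p(u)-p(y))+\tfrac13(2p(x)+p(y)).\]
Estimate $P[x',y]$ by \eqref{eq:tele} from left to right, and use $\frac23(p(u)-p(y))\ge2\delta(g,u)$. The prices that remain add up to $\frac13(2p(x)+p(x'))$, which is at least $p(z)+3W$ by \eqref{eq:height}. The edge $h$ contributed $2W$ to $K$. Hence $N_P$ and the parts of $\mathcal Q$ inside $V(P)$ have total surplus at least
\[ K+W+Z(z).\]

The other listed pairs cross each member of $\mathcal C$ at most twice, and do not cross $A_0,\dots,A_{r-1}$. So a member of $\mathcal C$ not containing $z$ has coefficient at least $3-2=1$. One containing $z$ has coefficient at least $-1$, and at least $1$ if it is bad.

For an interval $D$, the only debit outside $K$ is at most $1$, from the entry pair, and it occurs only if $x'\in D$. If also $x\in D$, the term $W$ covers it. Otherwise $D$ begins at $x'$, and $y\notin D$ by Claim~\ref{cl:odd}. So all the edges of $P$ inside $D$ lie on $P[x',y]$. By Claim~\ref{cl:both}, $D$ has credit at least $4$ in $K$, while its debit in $K$ is at most $2$. This covers the entry pair.

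\medskip
Thus \eqref{eq:goal} holds in every case. This contradiction proves Proposition~\ref{pro:collect}, and with it Theorem~\ref{thm:main}. \qed

\section{Packing covers, and stable sets of triples}
Henning and Yeo~\cite{HY} proved, in the dual language of transversals, that the edge covers of a $3$-uniform $3$-regular hypergraph have a fractional packing of total weight $2$. The corresponding statement holds for all degrees.

\begin{corollary}
Suppose that $H$ has rank at most $3$ and every vertex lies in at least $d\ge1$ edges. Then the edge covers of $H$ can be given non-negative weights with sum $2d/3$, so that the covers containing any one edge have total weight at most $1$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:random} to $f\equiv1/d$, and multiply the probabilities by $2d/3$.
\end{proof}

Example~\ref{ex:K4} shows that the constant $2/3$ cannot be increased.

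Next, suppose that each vertex $v$ has a linear order $\succeq_v$ on the edges containing it. Following~\cite{BH}, call $F\subseteq E$ \emph{stable} if for every $e\in E$ there are $e'\in F$ and $v\in e\cap e'$ with $e'\succeq_v e$. A \emph{stable fractional matching} is a function $f:E\to\mathbb{R}_+$ such that $\sum_{e\ni v}f(e)\le1$ for all $v$, and every edge $e$ has a vertex $v$ with $\sum_{e'\succeq_v e}f(e')=1$. Aharoni and Fleiner~\cite{AF} showed that one always exists. Berger and Holzman deduced that a $3$-uniform hypergraph has a stable set of at most $|V|/2$ edges. Their argument now yields a weighted statement.

\begin{corollary}
Let $f$ be a stable fractional matching in a hypergraph of rank at most $3$, and let $c:E\to\mathbb{R}_+$. Then some stable set of edges has cost at most $\frac32\sum_ec(e)f(e)$.
\end{corollary}
\begin{proof}
Let $U$ be the set of vertices with $\sum_{e\ni v}f(e)=1$. Apply Theorem~\ref{thm:main} to the non-empty traces on $U$ of the edges in the support of $f$. This gives a subset $F$ of the support that covers $U$ and has the required cost.

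Given $e\in E$, choose $v\in e$ with $\sum_{e'\succeq_v e}f(e')=1$. Then $v\in U$, and every edge $e'\ni v$ in the support of $f$ satisfies $e'\succeq_v e$. One of these edges is in $F$, so $F$ is stable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} R.~Aharoni and T.~Fleiner, On a lemma of Scarf, \emph{J. Combin. Theory Ser. B} 87 (2003), 72--80.
\bibitem{BH} E.~Berger and R.~Holzman, A sharp bound on the integrality gap in the $3$-set cover problem, arXiv:2606.16921 (2026).
\bibitem{Ch} V.~Chv\'atal, A greedy heuristic for the set-covering problem, \emph{Math. Oper. Res.} 4 (1979), 233--235.
\bibitem{CM} W.~H.~Cunningham and A.~B.~Marsh, A primal algorithm for optimum matching, \emph{Math. Programming Stud.} 8 (1978), 50--72.
\bibitem{Ed} J.~Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.
\bibitem{FO} T.~Fujito and T.~Okumura, A modified greedy algorithm for dispersively weighted $3$-set cover, \emph{Discrete Appl. Math.} 154 (2006), 1392--1400.
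\bibitem{GLL} A.~Gupta, E.~Lee and J.~Li, A local search-based approach for set covering, arXiv:2211.04444 (2022).
\bibitem{HL} R.~Hassin and A.~Levin, A better-than-greedy approximation algorithm for the minimum set cover problem, \emph{SIAM J. Comput.} 35 (2005), 189--200.
\bibitem{HY} M.~A.~Henning and A.~Yeo, A note on fractional disjoint transversals in hypergraphs, \emph{Discrete Math.} 340 (2017), 2349--2354.
\bibitem{Ka} S.~Kakutani, A generalization of Brouwer's fixed point theorem, \emph{Duke Math. J.} 8 (1941), 457--459.
\bibitem{Lo2} L.~Lov\'asz, A note on factor-critical graphs, \emph{Studia Sci. Math. Hungar.} 7 (1972), 279--280.
\bibitem{Lo1} L.~Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.
\end{thebibliography}

\end{document}
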